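\documentclass[10pt,twoside,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RM}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\smallskip\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Derivation of Recursive Decoding Thresholds for Low-Rate Reed-Muller Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for Dumer's theorem on Reed-Muller (RM) codes of fixed order $r$, length $n=2^m$, and distance $d$. By this theorem, $O(n\log n)$ operations suffice to correct almost all error patterns of weight at most $n(1-\varepsilon)/2$, where $\varepsilon=(cm/d)^{1/2^r}$ and $c>\ln 4$.

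The proof is a single induction. We find an error exponent that is left unchanged by both steps of the recursive decoder, so that different decoding paths never have to be compared. The resulting bound holds for every length and order. Dumer's companion theorem on linear complexity then follows, with a smaller residual, by decoding $r+1$ short pieces of the received block.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a simple proof of the decoding thresholds found by Dumer \cite{dum} for RM codes. The code $\RM{m}{r}$ consists of the value tables of the Boolean polynomials in $m$ variables that have degree at most $r$. Its length, dimension, and distance are
\[
n=2^m,\quad k=\sum_{i=0}^r\binom mi,\quad d=2^{m-r}.
\]
As in \cite{dum}, complexity is the number of arithmetic operations, and a decoder has \textsf{threshold} $\delta$ with \textsf{residual} $\varepsilon\to0$ if two conditions hold as $m\to\infty$:\smallskip

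$\bullet$ among the error patterns of weight at most $\delta(1-\varepsilon)$, the fraction left uncorrected tends to zero;

$\bullet$ among those of weight at most $\delta$, it does not.\smallskip

The main results of \cite{dum} are as follows. In all three statements, the order $r\geq1$ is fixed and $m\to\infty$.\smallskip

\begin{theorem}\label{th:lin}
The codes $\RM mr$ have a decoder of complexity $O(n)$ whose threshold and residual are
\[
\delta=n/2,\quad \varepsilon_r=((2r\ln m)/d)^{1/2^{r+1}}.
\]
\end{theorem}

\begin{theorem}\label{th:main}
For every constant $c>\ln4$, the codes $\RM mr$ have a decoder of complexity $O(n\log n)$ whose threshold and residual are
\[
\delta=n/2,\quad \tilde\varepsilon_r=(cm/d)^{1/2^r}.
\]
\end{theorem}

\begin{corollary}\label{cor}
The block error probabilities of these decoders tend to zero on the binary symmetric channels (BSC) with crossover probabilities $(1-\varepsilon_r)/2$ and $(1-\tilde\varepsilon_r)/2$, respectively.
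\end{corollary}\smallskip

Three earlier analyses are close to our subject. The first is the \textsf{second-order analysis} of \cite{dum}. It assigns a path in the recursion tree to each information bit, follows a variance along the path, and finds the weakest paths by exchanging adjacent steps. The paths are then divided into two classes, which are treated by a Gaussian approximation for moderate deviations and by Chebyshev's inequality.

The second analysis uses \textsf{exponential moments}. It was suggested in \cite[Sec.~5]{dum} and carried out by Burnashev and Dumer \cite{bur}, who compare the exponential moments of the outputs on different paths and obtain tight error exponents. This is the work nearest to ours, and the idea of applying such moments to this decoder belongs to these two papers.

Third, Rameshwar and Lalitha \cite{ram} apply \textsf{concentration inequalities} to a different and more costly algorithm, the projection-aggregation decoder. Their residual has the order of $\tilde\varepsilon_r$, with a larger constant $c$.

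We prove Theorem \ref{th:main} for the original algorithm $\Phi_r^m$ of \cite{dum}, but do not look for the weakest path. Instead, each symbol is described by its mean $\theta$ and a sub-Gaussian parameter $s$. The two steps of the decoder replace $(\theta,s)$ by
\[
(\theta^2,(1+\theta^2)s)\quad\text{and}\quad(\theta,s/2).
\]
These rules give \textit{the same error exponent} to a code and to both of its constituent codes, so the error bound follows by induction. The product of the factors $1+\theta^2$ tends to 1 as the residual vanishes, and therefore the constant $\ln4$ is retained. No result of \cite{dum} or \cite{bur} is assumed.

Section II recalls the algorithm $\Phi_r^m$, and Section III contains the induction. Theorem \ref{th:main} is proved in Section IV, and Theorem \ref{th:lin} is deduced from the same bound in Section V. Section VI comments on the limits of the method.

\section{Recursive encoding and decoding}

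We write a bit $a$ as $(-1)^a$ and multiply vectors componentwise. The support of a codeword is the set of its symbols $-1$. Splitting a polynomial as $f=f_0+x_1f_1$, where $f_0$ and $f_1$ do not involve $x_1$, gives the \textsf{Plotkin construction}
\[
\bc=(\bu,\bu\bv),\quad \bu\in\RM{m-1}{r},\quad \bv\in\RM{m-1}{r-1}.
\]
Repeating this splitting down to constant polynomials, we can find a codeword from its coefficients in $O((r+1)n)$ operations. Indeed, this follows by induction from the equality $(r+1)\frac n2+r\frac n2+\frac n2=(r+1)n$. Run backwards, the same recursion finds the coefficients of a codeword in $O(n\log n)$ operations.

The decoder of \cite{dum} takes a real vector $\by=(\by',\by'')$ with halves $\by'$ and $\by''$.
\[
\fbox{$\begin{array}{l}
\text{Algorithm }\Phi_r^m(\by),\quad 1\leq r\leq m.\medskip\\
\text{1. If }r=1\text{ or }r=m,\text{ return a codeword }\bc\\
\quad\text{with the largest inner product }\langle\bc,\by\rangle.\medskip\\
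\text{2. Otherwise, find in turn}\smallskip\\
\qquad\hat\bv=\Phi_{r-1}^{m-1}(\by'\by''),\smallskip\\
\qquad\hat\bu=\Phi_{r}^{m-1}((\by'+\hat\bv\by'')/2),\smallskip\\
\quad\text{and return }(\hat\bu,\hat\bu\hat\bv).
\end{array}$}
\]
Ties in Step 1 are resolved uniformly at random.

On a code of length $l$, Step 1 takes $O(l\log l)$ operations: we use the fast Hadamard transform \cite[Ch.~14]{MS} if $r=1$, and take signs if $r=m$. The lengths of all these end codes add up to $n$. Step 2 takes $O(n)$ operations on each of fewer than $m$ levels. Thus, $\Phi_r^m$ has complexity $O(n\log n)$.

The algorithm is \textsf{symmetric}: multiplying its input by a codeword $(\bu,\bu\bv)$ multiplies its output (in distribution) by that codeword. This is clear in Step 1. In Step 2 it follows by induction, since the two inputs are multiplied by $\bv$ and $\bu$. Hence we assume from now on that the codeword $\one=(1,\dots,1)$ is sent.

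\section{Analysis of the recursive algorithm}

\subsection{Recalculation of one symbol}

Let $0<\theta\leq1$ and $s>0$. We say that a random variable $X$ has \textsf{type} $(\theta,s)$ if $|X|\leq1$ and
\[
\E e^{\lambda(X-\theta)}\leq e^{\lambda^2s/2}\quad\text{for all real }\lambda.
\]
A variable $X=\pm1$ with mean $\theta$ has type $(\theta,1)$. This is Hoeffding's lemma \cite{hoe}: the function $\ln\E e^{\lambda(X-\theta)}$ and its derivative vanish at $\lambda=0$, while its second derivative is the variance of a $\pm1$ variable and so is at most 1.

For independent $X_1,\dots,X_d$ of type $(\theta,s)$, Markov's inequality with $\lambda=-\theta/s$ gives the usual Chernoff bound
\begin{equation}\label{chern}
\Pr\Big\{\sum_{i=1}^d X_i\leq0\Big\}\leq\prod_{i=1}^d\E e^{\lambda X_i}\leq e^{-d\theta^2/(2s)}.
\end{equation}

\begin{lemma}\label{lm:type}
If $X$ and $Y$ are independent and have type $(\theta,s)$, then $(X+Y)/2$ has type $(\theta,s/2)$, and $XY$ has type $(\theta^2,(1+\theta^2)s)$.
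\end{lemma}

\pf Both new variables lie in $[-1,1]$. For the first, multiply the bounds for $X$ and $Y$ taken at $\lambda/2$. For the second, we make one step of the standard martingale argument \cite{hoe}, \cite{azu} and write
\[
XY-\theta^2=X(Y-\theta)+\theta(X-\theta).
\]
Averaging first over $Y$ and using $X^2\leq1$, we get
\[
\E e^{\lambda(XY-\theta^2)}\leq e^{\lambda^2s/2}\,\E e^{\lambda\theta(X-\theta)}\leq e^{\lambda^2(1+\theta^2)s/2}.
\]
\epf

\subsection{An invariant exponent}

Define
\[
S_r(\theta)=\sum_{j=1}^{2^{r-1}}\theta^{-2j},\qquad F=\frac{d}{2s\,S_r(\theta)}.
\]
Separating even and odd $j$, we see that for $r\geq2$,
\begin{equation}\label{rec}
S_r(\theta)=(1+\theta^2)\,S_{r-1}(\theta^2).
\end{equation}

\begin{lemma}\label{lm:main}
Let $1\leq r\leq m$, and let the $n$ symbols of $\by$ be independent and have type $(\theta,s)$. Then there are at most $2n$ ``bad'' events such that $\Phi_r^m(\by)=\one$ if none of them occurs. Each is determined by at most half of the symbols of $\by$ and has probability at most $e^{-F}$.
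\end{lemma}

\pf First let $r=1$ or $r=m$. For each support $I$ of a codeword of weight $d$, declare the event $\sum_{i\in I}y_i\leq0$ bad. There are $2n-2$ such events if $r=1$, and $n$ if $r=m$. Each involves $d\leq n/2$ symbols. Its probability is at most $e^{-F}$ by (\ref{chern}), since $S_r(\theta)\geq\theta^{-2}$.

In both codes, the support $J$ of any codeword $\bc\neq\one$ is a disjoint union of sets $I$. (For $r=m$, the sets $I$ are all single positions. For $r=1$, the only heavier word is $-\one$, for which we take any $I$ and its complement.) So if no bad event occurs, then
\[
\langle\one,\by\rangle-\langle\bc,\by\rangle=2\sum_{i\in J}y_i>0,
\]
and the output is $\one$.

Now let $1<r<m$, and use induction on $m$. Each of the vectors
\[
\by^v=\by'\by'',\qquad \by^u=(\by'+\by'')/2
\]
has independent symbols, whose types are given by Lemma \ref{lm:type}. We regard these vectors as inputs for the codes $\RM{m-1}{r-1}$ and $\RM{m-1}{r}$, which have distances $d$ and $d/2$. The two exponents are
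\[
\frac{d}{2(1+\theta^2)s\,S_{r-1}(\theta^2)}\quad\text{and}\quad\frac{d/2}{2(s/2)\,S_r(\theta)},
\]
and by (\ref{rec}) both equal $F$. Induction gives at most $n$ bad events for each vector, and we take all of them. Each depends on at most $n/4$ symbols of $\by^v$ or $\by^u$, and hence on at most $n/2$ symbols of $\by$. If none occurs, then $\hat\bv=\one$. The second call in Step 2 therefore receives $\by^u$ and returns $\hat\bu=\one$.\epf

\textit{Discussion.} The vector $\by^u$ is defined without reference to $\hat\bv$. Thus, we never condition on earlier decisions, and all the independence used above is exact.

\subsection{Error patterns of a given weight}

Lemma \ref{lm:main} already suffices for the BSC. The threshold, however, refers to fractions of error patterns. Simply conditioning on the weight, as is done for majority decoding in \cite{ly}, costs a factor of order $\sqrt n$ and would replace $\ln4$ by $\ln8$. Our bad events involve only half of the block, and this reduces the factor to 2. The next lemma compares sampling with and without replacement. Such comparisons are classical (see, e.g., \cite{dia}), and we include a proof for completeness.\smallskip

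\begin{lemma}\label{lm:weight}
Let an event be determined by the errors in $h\leq n/2$ given positions. Its probability for a uniformly random pattern of weight $w$ is at most twice its probability on the BSC with $p=w/n$.
\end{lemma}

\pf It suffices to consider one outcome on these positions, with $a\leq w$ errors and $b=h-a\leq n-w$ correct symbols. For a pattern of weight $w$, its probability is
\[
p^a(1-p)^b\;\frac{\prod_{i=0}^{a-1}\big(1-\frac iw\big)\prod_{j=0}^{b-1}\big(1-\frac j{n-w}\big)}{\prod_{l=0}^{h-1}\big(1-\frac ln\big)}.
\]
List the $h$ numbers $i/w$ and $j/(n-w)$ together as $t_0\leq\dots\leq t_{h-1}$. For any $t\geq0$, at most $(tw+1)+(t(n-w)+1)=tn+2$ of them lie in $[0,t]$. Hence $t_l\geq(l-1)/n$, and the numerator is at most $\prod_{l=0}^{h-2}(1-l/n)$. So the fraction is at most $(1-(h-1)/n)^{-1}\leq2$.\epf

\section{Threshold of algorithm $\Phi_r^m$}

We say that the noise has \textsf{residual at least} $\varepsilon$ if it either comes from a BSC with $p\leq(1-\varepsilon)/2$, or is uniform on the patterns of some weight $w\leq n(1-\varepsilon)/2$.\smallskip

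\begin{theorem}\label{th:bound}
Let $1\leq r\leq m$ and $0<\varepsilon<1$. For any noise of residual at least $\varepsilon$, the block error probability of $\Phi_r^m$ satisfies
\begin{equation}\label{bound}
P\leq4n\exp\{-(1-\varepsilon^2)\,d\,\varepsilon^{2^r}/2\}.
\end{equation}
\end{theorem}

\pf On the BSC, the received symbols have type $(\theta,1)$ with $\theta=1-2p\geq\varepsilon$. Summing a geometric series, we find
\[
S_r(\theta)\leq S_r(\varepsilon)\leq\varepsilon^{-2^r}/(1-\varepsilon^2),
\]
so that $F\geq(1-\varepsilon^2)d\varepsilon^{2^r}/2$. Lemma \ref{lm:main} gives $P\leq2ne^{-F}$. For patterns of weight $w$, take $p=w/n$ and apply Lemma \ref{lm:weight} to each bad event. This gives $P\leq4ne^{-F}$.\epf

\noindent\textit{Proof of Theorem \ref{th:main}.} The complexity was found in Section II. For $\varepsilon=\tilde\varepsilon_r\to0$, bound (\ref{bound}) becomes
\[
P\leq4\exp\{-m(c-\ln4-o(1))/2\}\to0.
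\]
This holds uniformly over the weights $w\leq n(1-\tilde\varepsilon_r)/2$, which is the first threshold condition. It also holds on the BSC, as required in Corollary \ref{cor}.

The second condition is met by every symmetric decoder $D$. Indeed, for any $\by\in\{\pm1\}^n$, summation over the codewords gives
\[
\sum_{\bc}\Pr\{D(\bc\by)=\one\}=\sum_{\bc}\Pr\{D(\by)=\bc\}=1,
\]
where the probabilities refer to the resolution of ties. Thus, $D$ corrects on average one pattern in each of the $2^{n-k}$ cosets. At least $2^{n-1}$ patterns have weight at most $n/2$, so the corrected fraction of them is at most $2^{1-k}\to0$.\epf

\section{Threshold for linear complexity}

In \cite{dum}, Theorem \ref{th:lin} is proved for another algorithm $\Psi_r^m$, which continues the recursion to the repetition codes. It is simpler to apply $\Phi$ to a few subcubes with about $n/m$ points each. Restricting a polynomial to subspaces is a familiar device of local decoding; see, e.g., \cite{gkz}.

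Let $g=\lceil\log_2m\rceil$. For large $m$, we can fix $r+1$ disjoint groups $G_0,\dots,G_r$ of $g$ variables each. Setting the variables of $G_j$ to zero deletes the monomials that meet $G_j$ and keeps all other coefficients. On the corresponding subcube, we obtain the code $\RM{m-g}{r}$, with length and distance
\[
n'=n2^{-g}\leq n/m,\qquad d'=d2^{-g}\geq d/(2m).
\]
Note that every monomial of degree at most $r$ avoids some group.
\[
\fbox{$\begin{array}{l}
\text{Algorithm }\Lambda_r^m(\by).\medskip\\
\text{1. For }j=0,\dots,r,\text{ apply }\Phi_r^{m-g}\text{ on the }j\text{th}\\
\quad\text{subcube and find the decoded polynomial }f_j.\medskip\\
\text{2. Take the coefficient of each monomial from }f_j,\\
\quad\text{where }G_j\text{ is the first group that it avoids.}\medskip\\
\text{3. Encode the resulting polynomial.}
\end{array}$}
\]

\noindent\textit{Proof of Theorem \ref{th:lin}.} Step 1 takes $O(n'm)=O(n)$ operations, Step 2 is polynomial in $m$, and Step 3 takes $O(n)$ operations by Section II. The output is correct if all $r+1$ runs of $\Phi$ are correct.

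Let the noise have residual at least
\[
\varepsilon_*=(3m^2/d)^{1/2^r}.
\]
Each run reads $n'\leq n/2$ symbols, so by Lemma \ref{lm:weight} we may pass to the BSC at the cost of a factor 2. Since $d'\varepsilon_*^{2^r}\geq3m/2$ and $3/4>\ln2$, Theorem \ref{th:bound} gives
\[
P\leq8(r+1)\,2^m\exp\{-3(1-\varepsilon_*^2)m/4\}\to0.
\]
For large $m$,
\[
\varepsilon_*^{2^{r+1}}=9m^4/d^2\leq(2r\ln m)/d=\varepsilon_r^{2^{r+1}}.
\]
Hence this bound covers every noise of residual at least $\varepsilon_r$. This proves the first threshold condition and completes Corollary \ref{cor}. Finally, $\Lambda_r^m$ is symmetric, because $\Phi$ is symmetric and the steps applied to its outputs are linear over $\mathbb F_2$. The second condition therefore follows from Section IV.\epf

\textit{Discussion.} The proof gives more than Theorem \ref{th:lin} asks for. The residual $\varepsilon_*$ is the square of $\varepsilon_r$ up to a factor polynomial in $m$.

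\section{Further remarks}

The induction of Lemma \ref{lm:main} also applies to $\Psi_r^m$ on the BSC with $p=(1-\varepsilon)/2$. We replace $S_r$ by $S_{r+1}$ and take one bad event for each repetition code. There are then $k$ bad events in all, and
\[
P\leq k\exp\{-(1-\varepsilon^2)\,d\,\varepsilon^{2^{r+1}}/2\}.
\]
For this particular algorithm, the bound vanishes if the constant $2r$ in $\varepsilon_r$ is replaced by any larger one, though not at $2r$ itself.

Our proof is short because Lemma \ref{lm:type} bounds $X^2$ by 1. This loses nothing on the first path of the recursion, where only symbols $\pm1$ are multiplied, but it ignores the better protection of later paths. For this reason, we do not claim that (\ref{bound}) is tight. To estimate the error rates of individual bits, or to choose good subcodes, one still needs the finer analysis of \cite{dum} and \cite{bur}.

\end{document}
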